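\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\SetArgSty{textnormal}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\acost}{\mathrm{acost}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\pb}{\bar p}

\title{A Simple $4$-Approximation for Matroid Basis Testing\\ on Partition Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Matroid Basis Testing, the elements of a matroid are active independently with known probabilities, and we test them one at a time until we know whether the active elements contain a basis. The expected number of tests is to be minimized. Hellerstein, Plank, and Schewior recently gave a randomized polynomial-time $O(1)$-approximation algorithm for partition matroids.

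We give a short, self-contained proof of their theorem, with a deterministic algorithm and approximation factor $4$. One exchange argument shows that the order of the tests within each partition class can be fixed in advance at the loss of this factor. A second, classical exchange argument then finds the best way to interleave the classes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of unit-cost Stochastic Boolean Function Evaluation (SBFE) consists of a Boolean function $f$ and independent random bits $x_1,\dots,x_n$ with known probabilities $p_i=\Pr[x_i=1]\in(0,1)$. A test reveals one bit, and we have to keep testing until the revealed bits determine $f(x)$. A polynomial-time $c$-approximation algorithm chooses each next test in polynomial time, and in expectation performs at most $c$ times as many tests as the best adaptive strategy. The area is surveyed in~\cite{Unl25}.

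Hellerstein, Plank, and Schewior~\cite{HPS26} introduced \emph{Matroid Basis Testing} (MBT). Here the bits are indexed by the elements of a matroid, and $f(x)=1$ if and only if $\{i:x_i=1\}$ contains a basis. For a uniform matroid, $f$ is a $k$-of-$n$ function, and an optimal strategy has long been known~\cite{Hal74,BD81}. For a partition matroid, $f$ is a conjunction of $d$ such functions on disjoint sets of variables, one for each partition class. If each class needs only a single $1$, the problem can again be solved exactly~\cite{BU00}. For general thresholds, the halfspace evaluation algorithm of Ghuge, Gupta, and Nagarajan~\cite{GGN22} gives a factor of $O(d^2\log d)$. The main theorem of~\cite{HPS26} removes the dependence on $d$. Its algorithm is randomized, and the constant obtained there exceeds $50$.

\textbf{We reprove this theorem by two short exchange arguments, obtaining a deterministic $4$-approximation algorithm.} We borrow two definitions from~\cite{HPS26}, the InsideOut order and the amortized cost, but none of its results.

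\subsection{Technical Overview}

A strategy must decide which class to work on and which variable of that class to test. We settle the second question in advance and then solve the first exactly.

\paragraph{The previous proof.}
The algorithm of~\cite{HPS26} works in phases with doubling budgets and searches separately for evidence of $f(x)=1$ and of $f(x)=0$. The second search divides a budget, which has to hold only in expectation, among the classes. In each class it runs a randomized pruning of the InsideOut order. This order alternates between two lists, the variables with $p_i\le 1/2$ and those with $p_i>1/2$, each read from $1/2$ outward. The hardest step is to show that such prunings are good enough. It is a nested induction with fourteen cases, which keeps the two lists synchronized while moving a variable to its place.

\paragraph{Sorting the lists.}
Following~\cite{HPS26}, we pay for a test only when it shows its more likely outcome, which changes expected costs by a factor of at most $2$. Our main observation is that, under this amortized cost, reading every list in order is \emph{exactly optimal}, as long as we may move freely among the lists. Indeed, if a strategy begins with a variable that is out of turn, then one of two simple modifications begins with the right variable and costs no more. The argument applies to $f$ as a whole and never looks at when or why the strategy stops.

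\paragraph{Interleaving the classes.}
Only afterwards do we merge the two lists of each class, at the price of a second factor of $2$. Every class is now a Markov chain with polynomially many states, and it remains to choose which chain to advance. A fixed ranking of the states does this optimally, for both values of $f$ at once. We therefore need no phases, budgets, or prunings.

\subsection{Further Discussion of Related Work}

\paragraph{Index policies.}
The ranking is a form of the Gittins index~\cite{Git79}. Dumitriu, Tetali, and Winkler~\cite{DTW03} showed that such an index minimizes the expected cost of driving one of several Markov chains to a target. Our chains may also end away from the target, so we prove the version that we need. That proof is an adaptation of the argument of Tsitsiklis~\cite{Tsi94} (see also the elimination algorithm of Sonin~\cite{Son08}), and we claim no novelty for it.

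\paragraph{Committing to an order.}
As pointed out in~\cite{HPS26}, the index theorem does not apply directly to MBT, because a class is a decision process rather than a chain. Fixing the local decisions first and then applying an index is a known approach to variants of the Pandora's box problem~\cite{SD24,CCHS24}. Our contribution is the argument that, for MBT, the InsideOut order is a good commitment. It is shown in~\cite{HPS26} that no constant factor is possible with one fixed order for all variables, or by finishing each class before starting the next. Our algorithm does neither, since it switches between classes adaptively.

\section{Preliminaries}
\label{sec:prelim}

The matroid is given by a partition $P_1,\dots,P_d$ of $\{1,\dots,n\}$ and bounds $k_1,\dots,k_d$. The $p_i$ are rational. We write $n_j=|P_j|$ and $\pb_i=1-p_i$. A basis has exactly $\min\{k_j,n_j\}$ elements in each $P_j$, so we may assume $0\le k_j\le n_j$. Then $f(x)=1$ if and only if every class $P_j$ contains at least $k_j$ ones.

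Class $j$ has \emph{passed} once $k_j$ ones have been seen in it, and has \emph{failed} once $n_j-k_j+1$ zeros have been seen in it. Otherwise it is \emph{open}. The outcomes seen so far determine $f$ exactly when some class has failed or all classes have passed. In any other situation, setting all untested variables to $1$ gives $f=1$, and setting them all to $0$ gives $f=0$.

A \emph{strategy} is a binary decision tree in which no variable occurs twice on a path. It \emph{evaluates} a function if the outcomes on each root--leaf path determine the value of that function. The random variable $\cost(S)$ is the number of tests performed by $S$. Let $\OPT$ minimize $\Ex{\cost(S)}$ among the strategies that evaluate $f$. A randomized strategy is a distribution over trees and so cannot do better.

\paragraph{Lists and the InsideOut order.}
We split $P_j$ into two \emph{lists}, breaking ties in a fixed way:
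\begin{itemize}
\item $L_j^0$ contains the $i\in P_j$ with $p_i\le 1/2$, by nonincreasing $p_i$;
\item $L_j^1$ contains the $i\in P_j$ with $p_i>1/2$, by nondecreasing $p_i$.
\end{itemize}
The \emph{InsideOut order} $\pi_j$ takes elements alternately from $L_j^0$ and $L_j^1$, beginning with $L_j^0$. When one list is exhausted, it continues with the rest of the other. Thus the first $t$ elements of either list are among the first $2t$ elements of $\pi_j$.

A \emph{list strategy} always tests the first untested element of one of the $2d$ lists. An \emph{IO strategy} always tests the first untested element of one of the $d$ orders $\pi_j$. In both cases, the choice of the list or order may be adaptive.

\paragraph{Amortized cost.}
For $i\in L_j^v$, a test of $x_i$ has \emph{amortized cost} $1$ if $x_i=v$, and $0$ otherwise. Let $\acost(S)$ be the total amortized cost of the tests performed by $S$. Whether $S$ tests $x_i$ is independent of the value of $x_i$, so $\Ex{\acost(S)}=\sum_i\Pr[S\text{ tests }x_i]\cdot\max\{p_i,\pb_i\}$. Hence
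\begin{equation}
\label{eq:acost}
\Ex{\acost(S)}\le\Ex{\cost(S)}\le 2\,\Ex{\acost(S)}.
\end{equation}

\section{A $4$-Approximation Algorithm for MBT on Partition Matroids}
\label{sec:main}

We first state the algorithm and derive its guarantee from two lemmas, which are proved in the next two sections. The \emph{state} of an open class $j$ is the triple $(j,s,z)$, where $s$ and $z$ are the numbers of ones and zeros seen in it. Algorithm~\ref{alg:main} ranks all possible states once and then always serves the class in the best state.

\begin{algorithm}[ht]
\caption{ALG}
\label{alg:main}
compute $\pi_1,\dots,\pi_d$, and rank the states as described in Section~\ref{sec:rank}\;
\While{no class has failed and some class is open}{
  let $j$ be the open class whose current state has the highest rank\;
  test the first untested element of $\pi_j$\;
}
\Return{$0$ if some class has failed, and $1$ otherwise}
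\end{algorithm}

\begin{theorem}
\label{thm:main}
$\ALG$ is a deterministic polynomial-time $4$-approximation algorithm for MBT on partition matroids.
\end{theorem}

\begin{restatable}{lemma}{listlemma}
\label{lem:list}
Among all strategies that evaluate $f$, the minimum expected amortized cost is attained by a list strategy.
\end{restatable}

\begin{restatable}{lemma}{iolemma}
\label{lem:io}
$\ALG$ runs in polynomial time and has minimum expected cost among all IO strategies that evaluate $f$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the list strategy from Lemma~\ref{lem:list}. We define an IO strategy $T$ that simulates $S$. When $S$ asks for $x_i$ with $i\in P_j$, strategy $T$ proceeds along $\pi_j$ until $x_i$ is known (it may be known already) and hands its value to $S$. It stops when $S$ stops. Since $T$ sees everything that $S$ sees, it evaluates $f$.

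Fix a realization $x$ and a class $j$. Suppose that $S$ tests the first $t_0$ elements of $L_j^0$ and the first $t_1$ elements of $L_j^1$. These are all among the first $2\max\{t_0,t_1\}$ elements of $\pi_j$, so $T$ performs at most $2(t_0+t_1)$ tests in $P_j$. Summing over $j$ gives $\cost(T)\le 2\,\cost(S)$. Therefore
\begin{align*}
\Ex{\cost(\ALG)}
&\le \Ex{\cost(T)}\le 2\,\Ex{\cost(S)} && \text{(Lemma~\ref{lem:io} and the simulation)}\\
&\le 4\,\Ex{\acost(S)}\le 4\,\Ex{\acost(\OPT)} && \text{(by \eqref{eq:acost} and Lemma~\ref{lem:list})}\\
&\le 4\,\Ex{\cost(\OPT)} && \text{(by \eqref{eq:acost})}.
\end{align*}
The running time is given by Lemma~\ref{lem:io}.
\end{proof}

\section{Minimizing the Amortized Cost with a List Strategy}
\label{sec:list}

This section proves the first of the two lemmas.

\listlemma*

All we need to know about $f$ is that it is symmetric in any two variables from the same list, meaning that exchanging their values does not change the function value.

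\begin{lemma}
\label{lem:exchange}
Let $a$ precede $b$ in the same list, and let $h$ be a Boolean function that is symmetric in $x_a$ and $x_b$. If $S$ evaluates $h$ and begins by testing $x_b$, then some strategy that evaluates $h$ and begins by testing $x_a$ has expected amortized cost at most $\Ex{\acost(S)}$.
\end{lemma}

\begin{proof}
We treat a list $L_j^1$. For a list $L_j^0$, interchange the values $0$ and $1$ of the two variables. So $p_a\le p_b$, and for both variables the outcome $1$ costs $1$ while the outcome $0$ is free. Consider two strategies that begin with $x_a$:
\begin{itemize}
\item $S'$ is $S$ with the labels $x_a$ and $x_b$ exchanged throughout the tree.
\item $S''$ tests $x_a$. If $x_a=1$, it continues as $S'$ does. If $x_a=0$, it runs $S$ from the root, using the known value whenever $S$ asks for $x_a$.
\end{itemize}
By the symmetry of $h$, strategy $S'$ evaluates $h$, and hence so does $S''$.

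On any realization, $S'$ pays what $S$ pays on the realization with $x_a$ and $x_b$ exchanged. If $x_a=1$, then $S''$ pays the same as $S'$. If $x_a=0$, then $S''$ pays the same as $S$, because the test of $x_a$ is free. Put $K_{uv}=\Ex{\acost(S)\mid x_a=u,\ x_b=v}$. The other variables are independent of $(x_a,x_b)$, so the conditional expected amortized costs are as follows.
\[
\begin{array}{c|cccc}
(x_a,x_b) & (0,0) & (0,1) & (1,0) & (1,1)\\
\text{probability} & \pb_a\pb_b & \pb_ap_b & p_a\pb_b & p_ap_b\\ \hline
S   & K_{00} & K_{01} & K_{10} & K_{11}\\
S'  & K_{00} & K_{10} & K_{01} & K_{11}\\
S'' & K_{00} & K_{01} & K_{01} & K_{11}
\end{array}
\]
With $\Delta=K_{10}-K_{01}$, and using $\pb_ap_b-p_a\pb_b=p_b-p_a$, we get
\begin{align*}
\Ex{\acost(S')}-\Ex{\acost(S)}&=(p_b-p_a)\,\Delta,\\
\Ex{\acost(S'')}-\Ex{\acost(S)}&=-p_a\pb_b\,\Delta.
\end{align*}
If $\Delta\le0$, take $S'$. Otherwise take $S''$.
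\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We prove the statement for every function $h$ obtained from $f$ by fixing some variables, where the fixed variables are deleted from the lists. The proof is by induction on the number of remaining variables.

If $h$ is constant, no test is needed. Otherwise, take a strategy of minimum expected amortized cost that evaluates $h$. Let $x_b$ be its first test, and let $a$ be the first remaining element in the list of $b$. If $a\ne b$, then $h$ is symmetric in $x_a$ and $x_b$, and Lemma~\ref{lem:exchange} applies. So in either case there is a minimizer that begins with $x_a$. Its two subtrees evaluate the restrictions of $h$ to $x_a=0$ and $x_a=1$. By induction, we can replace both by list strategies without increasing the expected amortized cost. The result is a list strategy for $h$.
\end{proof}

\section{Finding an Optimal IO Strategy}
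\label{sec:rank}

It remains to define the ranking and to prove the second lemma.

\iolemma*

We work with a slightly more general problem, which is better suited to induction. A \emph{token game} has a finite set $V$ of states and two additional sinks, $\pass$ and $\fail$. Each $v\in V$ has a cost $c_v>0$ and a probability distribution $Q(v,\cdot)$ on $V\cup\{\pass,\fail\}$. The transitions of positive probability form an acyclic graph. A \emph{position} is a placement of finitely many tokens on $V$. In a move, we choose a token, say on $v$, and pay $c_v$. The token then jumps according to $Q(v,\cdot)$, independently of the past. A token that reaches $\pass$ is removed. The game ends when some token reaches $\fail$ or no token is left. A \emph{policy} chooses the moves, and the aim is to minimize the expected total cost.

Plays have bounded length, so backward induction applies. Each position has an \emph{optimal move}, and a policy that makes only optimal moves is optimal, even among randomized policies that depend on the whole history. We call a policy \emph{positional} if its move is a function of the current position.

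\begin{algorithm}[ht]
\caption{Rank$(V,c,Q)$}
\label{alg:rank}
\While{$V\neq\emptyset$}{
  choose $u\in V$ maximizing $Q(u,\fail)/c_u$, and give $u$ the highest unused rank\;
  $V\gets V\setminus\{u\}$\;
  \For{$v\in V$}{
    $c_v\gets c_v+Q(v,u)\,c_u$\;
    $Q(v,w)\gets Q(v,w)+Q(v,u)\,Q(u,w)$ for all $w\in V\cup\{\pass,\fail\}$\;
  }
}
\end{algorithm}

One iteration of Algorithm~\ref{alg:rank} merges every jump to $u$ with the following jump out of $u$. The outcome is a token game with one state fewer, which we call the \emph{reduced game}.

\begin{lemma}
\label{lem:index}
From every position, it is optimal always to move a token on the occupied state that Algorithm~\ref{alg:rank} ranks highest.
\end{lemma}

\begin{proof}
We follow Tsitsiklis~\cite{Tsi94} and use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $u$ be the state chosen first, and let $\rho=Q(u,\fail)/c_u$.

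\emph{Step 1: If a token is on $u$, then moving it is optimal.}
Color this token red and take an optimal policy $T$. Let $A$ be the part of the play of $T$ before the first move of the red token. While the red token is present, the game can end only at $\fail$. So $A$ either ends at $\fail$, say with probability $\beta$, or is followed by the red move. Let $C$ be the expected cost of $A$, and let $m_v$ be the expected number of moves that $A$ makes from $v$. By the choice of $u$,
\[
\beta=\sum_{v\in V} m_v\,Q(v,\fail)\le\rho\sum_{v\in V} m_v\,c_v=\rho C.
\]
Let $T'$ make the red move first and, unless this ends the game, play $A$ with the other tokens. If neither part reaches $\fail$, then $T'$ continues as $T$ would after the same outcomes. The red move is independent of $A$, so the two policies have the same expected cost after these two parts. The red move reaches $\fail$ with probability $\rho c_u$. Hence the expected cost of $T'$ minus that of $T$ is
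\[
\bigl(c_u+(1-\rho c_u)\,C\bigr)-\bigl(C+(1-\beta)\,c_u\bigr)=c_u\,(\beta-\rho C)\le 0.
\]

\emph{Step 2: Eliminating $u$.}
Call a positional policy \emph{$u$-first} if it moves a token on $u$ whenever there is one. By Step~1, some $u$-first policy is optimal. Starting from a position with no token on $u$, a $u$-first policy follows each jump to $u$ immediately by another move of the same token. If we count these two moves as one, then the expected cost and the outcome distribution of every move are those of the reduced game. From such positions, therefore, the $u$-first policies correspond to the positional policies of the reduced game, with equal expected costs.

By induction, the ranking of $V\setminus\{u\}$ is optimal in the reduced game. So the full ranking is optimal from every position with no token on $u$. From any other position, it makes optimal moves by Step~1 until it reaches such a position or the game ends.
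\end{proof}

We apply Algorithm~\ref{alg:rank} to the following game. Its states are the triples $(j,s,z)$ with $0\le s<k_j$ and $0\le z\le n_j-k_j$, each of cost $1$. If $i$ is element number $s+z+1$ of $\pi_j$, then a token on $(j,s,z)$ jumps to $(j,s+1,z)$ with probability $p_i$ and to $(j,s,z+1)$ with probability $\pb_i$. Here $(j,k_j,z)$ stands for $\pass$, and $(j,s,n_j-k_j+1)$ stands for $\fail$. Initially there is one token on $(j,0,0)$ for each $j$ with $k_j\ge1$. The resulting ranking is the one used by $\ALG$.

\begin{proof}[Proof of Lemma~\ref{lem:io}]
A move in this game is a test of the next variable of an open class, and the game ends exactly when $f$ is determined. Thus $\ALG$ evaluates $f$ and is the policy of Lemma~\ref{lem:index}. Now take any IO strategy that evaluates $f$. Stop it as soon as $f$ is determined, and replace each of its tests in a class that has already passed by a private coin flip with the same bias. This gives a randomized policy for the game whose expected cost is no larger. By Lemma~\ref{lem:index}, $\ALG$ is at least as good.

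There are $\sum_j k_j(n_j-k_j+1)\le n^2$ states, so Algorithm~\ref{alg:rank} uses $O(n^6)$ arithmetic operations. The numbers involved have polynomial length. Indeed, consider a token started at $v$ in the original game and moved until it lands on an undeleted state or a sink. After any iteration, $Q(v,\cdot)$ is the distribution of this landing place and $c_v$ is the expected number of moves. Each of these numbers is the expectation of a function of $x$ with values in $\{0,\dots,n\}$. It is thus at most $n$, and an integer multiple of $1/D$, where $D$ is the product of the denominators of the $p_i$.
\end{proof}

\section{Conclusion}

The factor $4$ is tight for $\ALG$. Take a single class with $k_1=1$, consisting of $m$ variables of probability $\varepsilon$, another $m$ of probability $1/2+\varepsilon$, and one of probability $1-\varepsilon$. As $\varepsilon\to0$ and then $m\to\infty$, the expected cost of $\OPT$ tends to $1$ and that of $\ALG$ tends to $4$.

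The proof makes little use of thresholds. It gives the same guarantee for any conjunction of symmetric functions $g_1,\dots,g_d$ on disjoint sets of variables. One only has to say that class $j$ has passed or failed once $g_j$ is determined to be $1$ or $0$, and to take as states the triples $(j,s,z)$ that leave $g_j$ undetermined.

The proof bypasses the budget-in-expectation problem of~\cite{HPS26}, whose results on that problem are of interest in their own right. It also leaves open their question about arbitrary testing costs, since Lemma~\ref{lem:exchange} needs the two exchanged variables to cost the same.

\begin{thebibliography}{99}
\small

\bibitem{BD81}
Y.~Ben-Dov.
Optimal testing procedures for special structures of coherent systems.
\emph{Management Science} 27(12):1410--1420, 1981.

\bibitem{BU00}
E.~Boros and T.~\"Unl\"uyurt.
Sequential testing of series-parallel systems of small depth.
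In \emph{Computing Tools for Modeling, Optimization and Simulation}, pages 39--73. Springer, 2000.

\bibitem{CCHS24}
S.~Chawla, D.~Christou, A.~Harlev, and Z.~Scully.
Combinatorial selection with costly information.
arXiv:2412.03860, 2024.

\bibitem{DTW03}
I.~Dumitriu, P.~Tetali, and P.~Winkler.
On playing golf with two balls.
\emph{SIAM Journal on Discrete Mathematics} 16(4):604--615, 2003.

\bibitem{GGN22}
R.~Ghuge, A.~Gupta, and V.~Nagarajan.
Non-adaptive stochastic score classification and explainable halfspace evaluation.
In \emph{Integer Programming and Combinatorial Optimization (IPCO)}, 2022.

\bibitem{Git79}
J.~C. Gittins.
Bandit processes and dynamic allocation indices.
\emph{Journal of the Royal Statistical Society, Series B} 41(2):148--177, 1979.

\bibitem{Hal74}
J.~Halpern.
Fault-testing of a $k$-out-of-$n$ system.
\emph{Operations Research} 22(6):1267--1271, 1974.

\bibitem{HPS26}
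L.~Hellerstein, B.~M. Plank, and K.~Schewior.
Approximating matroid basis testing for partition matroids using budget-in-expectation.
arXiv:2601.06723, 2026.

\bibitem{SD24}
Z.~Scully and L.~Doval.
Local hedging approximately solves Pandora's box problems with nonobligatory inspection.
arXiv:2410.19011, 2024.

\bibitem{Son08}
I.~M. Sonin.
A generalized Gittins index for a Markov chain and its recursive calculation.
\emph{Statistics \& Probability Letters} 78(12):1526--1533, 2008.

\bibitem{Tsi94}
J.~N. Tsitsiklis.
A short proof of the Gittins index theorem.
\emph{Annals of Applied Probability} 4(1):194--199, 1994.

\bibitem{Unl25}
T.~\"Unl\"uyurt.
Sequential testing problem: A follow-up review.
arXiv:2511.15742, 2025.

\end{thebibliography}

\end{document}
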